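# Rigidity of three-dimensional traveling waves near the Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a traveling wave of the three-dimensional Euler equation on $\mathbb T^2\times\mathbb R$ is a parallel flow if its spanwise speed is bounded and it is close enough to the Couette flow in a fixed $C^N$ norm. No symmetry or decay is assumed. This is the three-dimensional counterpart of a theorem of Lin and Zeng. Near a general monotone shear flow, we show that genuine waves can only travel at speeds close to inflection values. Both results rest on an exact identity on the Bernoulli surfaces, which also yields a rigidity theorem for large-amplitude flows in a slab.

## 1. Introduction

The Couette flow $(z,0,0)$ is the standard model for transition in shear flows. In a viscous fluid, the transition is organized by steady and traveling states in which streaks, rolls and waves sustain one another [17, 11]. These states are three-dimensional. It is natural to ask whether an ideal fluid supports such structures arbitrarily close to the Couette flow.

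In two dimensions, Lin and Zeng [16] proved that there are no non-shear traveling waves near the Couette flow if the vorticity is measured in $H^s$ with $s>3/2$, and that such waves exist if $s<3/2$. To our knowledge, the three-dimensional question has remained open at every level of regularity above the range of these planar examples. Squire's reduction to two dimensions applies only to the linearized problem.

We consider the Euler equation

$$\partial_t\mathbf u+\mathbf u\cdot\nabla_3\mathbf u+\nabla_3p=0,\qquad \nabla_3\cdot\mathbf u=0 \tag{1.1}$$

for $X=(x_1,x_2)$ in a flat torus $\mathbb T^2$ and $z\in\mathbb R$. Here $\nabla_3$ is the full gradient and $\mathbf u=(u,w)$, with $u=(u_1,u_2)$ horizontal. A *traveling wave* with speed $c=(c_1,c_2)$ is a solution $(\mathbf u,p)(X-ct,z)$.

We call a wave *parallel* if $w\equiv0$ and $p$ is constant, so that every particle moves along a horizontal line with constant velocity. Otherwise we call it *genuine*. The shear flows $(U(z),V(z),0)$ and the streaks $(U(x_2,z),0,0)$ are parallel. We write $C^N_b$ for the space of functions with bounded derivatives up to order $N$.

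**Theorem 1.1.** *There is an absolute constant $N$ with the following property. For every flat torus and every $K>0$ there exists $\varepsilon>0$ such that any smooth traveling wave of (1.1) with $c_1\in\mathbb R$, $|c_2|\le K$ and*

$$\|\mathbf u-(z,0,0)\|_{C^N_b}\le\varepsilon$$

*is parallel.*

Away from inflection values we can treat every monotone profile, and closeness in $C^2$ suffices.

**Theorem 1.2.** *Let $u_0\in C^\infty(\mathbb R)$ satisfy $\inf u_0'>0$ and $u_0'\in C_b^2$. Let $\mathcal K\subset\mathbb R^2$ be a compact set of speeds $c$ such that $u_0''\ne0$ at the point where $u_0=c_1$. Then there exists $\varepsilon>0$ such that any smooth traveling wave with $c\in\mathcal K$ and $\|\mathbf u-(u_0,0,0)\|_{C^2_b}\le\varepsilon$ is parallel.*

The third result has no smallness assumption on the velocity.

**Theorem 1.3.** *Let $\mathbf u\in C^2$ be a steady solution in $\mathbb T^2\times[0,1]$, and let $H=p+\frac12|\mathbf u|^2$. Assume that $H$ is constant on each wall and that $H_z\neq0$ everywhere. Let $\rho(X,z)$ be the mean height of the level surface of $H$ through $(X,z)$. If $|\nabla_3\rho-e_3|<2$ everywhere, then $\mathbf u$ is parallel.*

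Our method comes from the work of Constantin, Lin and Zhu [3] on planar waves in the $\beta$-plane, which combines two facts.

* The slope $F$ of the streamlines in the moving frame satisfies an integral identity with a signed integrand.
* At a critical layer, the equation forces the numerator of the singular term to vanish. The singularity then costs only one derivative, as in Hardy's inequality.

We find a three-dimensional form of each fact. The Bernoulli surfaces take the place of the streamlines, and their height satisfies the exact identity of Proposition 3.1. Its linearization is the quadratic form used by Howard [13]. The identity involves no division by the streamwise derivative. It is therefore unaffected by streaks and by the small divisors of oblique modes.

The Bernoulli surfaces may break into islands at the critical layer. The islands are measured by the restriction $m$ of $H$ to the surface $\{H_z=0\}$. Away from inflection values, an average along closed curves shows that $m$ is constant, which gives Theorem 1.2.

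For the Couette flow every speed is an inflection value, and we prove two estimates instead. We first continue the identity across the layer by a Hadamard finite part, a device familiar from the linear theory [19]. This bounds the non-parallel part of the velocity by $m$. We then derive a Rayleigh equation for the island modes and, following the planar argument of [16], bound $m$ by a small multiple of that part. Neither estimate loses derivatives in its leading terms.

Planar rigidity theorems can be found in [14, 12, 5, 7, 3], and recent results on the planar Couette flow in [10]. In three dimensions, Arnold [1] described the topology of flows with nonconstant Bernoulli function. The closest rigidity results known to us assume axisymmetry [4], or analyticity and localizability [18]. The constructions in [6, 9, 15], which include counterexamples to Grad's conjecture [8], show that a foliation by Bernoulli surfaces does not in general force symmetry. For the viscous stability of the three-dimensional Couette flow, see [2].

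We have not optimized $N$. Theorems 1.1 and 1.2 concern the channel without walls, and the threshold in Theorem 1.1 depends on the bound for the spanwise speed.

Section 2 rewrites the equations in adapted coordinates. Section 3 contains the identity and the proof of Theorem 1.3. Theorems 1.2 and 1.1 are proved in Sections 4 and 5. Section 6 shows that planar rigidity near the Poiseuille flow does not survive in three dimensions.

## 2. The governing equations

We pass to the frame of the wave and write $\mathbf u$ for $\mathbf u-(c,0)$. With $\omega=\operatorname{curl}\mathbf u$ and $H=p+\frac12|\mathbf u|^2$, the steady equations give

$$\mathbf u\times\omega=\nabla_3H,\qquad \mathbf u\cdot\nabla_3\omega=\omega\cdot\nabla_3\mathbf u. \tag{2.1}$$

Suppose that a region is foliated by graphs $z=h(X,\zeta)$ with $a=h_\zeta>0$, and use $(X,\zeta)$ as coordinates. The symbols $\nabla$, $\operatorname{div}$ and $\partial_j$ denote horizontal derivatives at fixed $\zeta$. We write $\langle\cdot\rangle$ for the mean over $\mathbb T^2$ and $Y^\perp=(-Y_2,Y_1)$. Set

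$$W=u+w\nabla h,\qquad s=w-u\cdot\nabla h,\qquad \varpi=\partial_1W_2-\partial_2W_1,\qquad Z=W_\zeta-\nabla(aw).$$

The velocity is the vector field $u\cdot\nabla+(s/a)\partial_\zeta$, and the volume element is $a\,dX\,d\zeta$. The velocity one-form is $W\cdot dX+aw\,d\zeta$, and its differential is $\varpi\,dx_1\wedge dx_2+d\zeta\wedge(Z\cdot dX)$. Incompressibility, the first equation in (2.1) and the vertical momentum balance therefore read

$$\operatorname{div}(au)+s_\zeta=0, \tag{2.2}$$

$$u\cdot Z=H_\zeta,\qquad \frac sa\,Z+\varpi\,u^\perp=-\nabla H, \tag{2.3}$$

$$\operatorname{div}(awu)+(sw)_\zeta+p_\zeta=0. \tag{2.4}$$

Taking scalar products with $u$ and $Z^\perp$ in the second equation of (2.3), we get

$$H_\zeta\,s=-a\,u\cdot\nabla H,\qquad H_\zeta\,\varpi=-Z^\perp\cdot\nabla H. \tag{2.5}$$

Finally, define

$$\Gamma(\zeta)=\langle W\rangle,\qquad v=u-\Gamma,\qquad \mathbf v=(v,w),\qquad \bar a=\langle a\rangle,$$

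and the quadratic form

$$Q(\mathbf v)=\tfrac12(\bar a+a)|v|^2+\tfrac12(3a-\bar a)w^2+\bar a\,w\,v\cdot\nabla h.$$

If $\mathbf v\equiv0$ and $s\equiv0$, then $\mathbf u=(\Gamma(\zeta),0)$ is constant along trajectories. In that case $\nabla_3p=0$ and the flow is parallel.

## 3. Rigidity in the absence of critical layers

**Proposition 3.1.** *Assume that $H$ depends only on $\zeta$ and that $H_\zeta\neq0$. Then $s=\varpi=0$, and $\Phi(\zeta)=\langle p\,(h-\langle h\rangle)\rangle$ satisfies*

$$\Phi'=\langle Q(\mathbf v)\rangle. \tag{3.1}$$

*Moreover, $|\Phi|\le C\langle|\mathbf v|^2\rangle$ if $|\nabla h|\le1$.*

*Proof.* By (2.5) we have $s=\varpi=0$. Hence

$$u\cdot\nabla h=w,\qquad \operatorname{div}(au)=0,\qquad v+w\nabla h=\nabla\varphi$$

for a periodic function $\varphi$ of mean zero. Using (2.4) and $p=H-\frac12|\mathbf u|^2$, we obtain

$$\Phi'=\langle aw^2\rangle+\tfrac12\langle(\bar a-a)|\mathbf v|^2\rangle+\bar a\,\Gamma\cdot\langle v\rangle-\Gamma\cdot\langle av\rangle.$$

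Since $\langle v\rangle=-\langle w\nabla h\rangle$ and $\Gamma\cdot\nabla h=w-v\cdot\nabla h$,

$$\Gamma\cdot\langle v\rangle=-\langle w^2\rangle+\langle w\,v\cdot\nabla h\rangle.$$

Since $\langle au\cdot\nabla\varphi\rangle=0$, we have $\langle au\cdot v\rangle=-\langle aw^2\rangle$, and thus

$$\Gamma\cdot\langle av\rangle=-\langle a|\mathbf v|^2\rangle.$$

Adding these terms gives (3.1).

Let $\eta=h-\langle h\rangle$. An integration by parts gives

$$\Phi=-\big\langle(\Gamma\cdot v+\tfrac12|\mathbf v|^2)\eta\big\rangle=\big\langle(\varphi+w\eta)(w-v\cdot\nabla h)\big\rangle-\tfrac12\langle|\mathbf v|^2\eta\rangle.$$

The last assertion follows from the Poincaré inequality. ∎

**Corollary 3.2.** *Suppose that the assumptions of Proposition 3.1 hold for $\zeta\ge\zeta_0$. Assume also that $\mathbf v$ is bounded, $\inf\bar a>0$, $|\nabla h|\le\frac1{10}$ and $|a/\bar a-1|\le\frac1{10}$. Then*

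$$Q(\mathbf v)\ge\tfrac12\bar a|\mathbf v|^2,\qquad \Phi(\zeta_0)=-\int_{\zeta_0}^\infty\langle Q(\mathbf v)\rangle\,d\zeta.$$

*Under the same assumptions for $\zeta\le\zeta_0$, we have $\Phi(\zeta_0)=\int_{-\infty}^{\zeta_0}\langle Q(\mathbf v)\rangle\,d\zeta$.*

*Proof.* The lower bound is immediate. Thus $\Phi$ is bounded and monotone, so $\Phi'$ is integrable. Since $|\Phi|\le C\Phi'$, the limit of $\Phi$ at infinity is zero. ∎

*Proof of Theorem 1.3.* The level surfaces of $H$ are graphs. Label them by $\zeta=\rho$, so that $\bar a=1$, $1/a=\rho_z$ and $\nabla h/a=-\nabla_X\rho$. Then

$$\frac{Q(\mathbf v)}a=\tfrac12(1+\rho_z)|v|^2+\tfrac12(3-\rho_z)w^2-w\,v\cdot\nabla_X\rho.$$

This form is positive definite when $(1+\rho_z)(3-\rho_z)>|\nabla_X\rho|^2$, which is the condition $|\nabla_3\rho-e_3|<2$. Both walls are flat leaves, so $\Phi$ vanishes there. Integrating (3.1) gives $\mathbf v=0$. ∎

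## 4. Monotone shear flows

In the moving frame, write $\mathbf u=(u_0(z)-c_1,-c_2,0)+\mathbf f$, where $u_0$ is as in Theorem 1.2 and $c$ is bounded. Let $z_c$ be defined by $u_0(z_c)=c_1$.

**Lemma 4.1.** *If $\|\mathbf f\|_{C^2_b}\le\varepsilon$ is small, then $\Sigma=\{H_z=0\}$ is a graph $z=z_0(X)$. With $m(X)=H(X,z_0(X))$, there is a smooth function $\zeta$ such that*

$$H=m(X)+\tfrac12\zeta^2,\qquad \nabla_3\zeta=u_0'e_3+O(\varepsilon). \tag{4.1}$$

*If $u_0(z)=z$ and $\|\mathbf f\|_{C^N_b}\le\varepsilon$, then $m-\langle m\rangle$ and $\nabla_3\zeta-e_3$ are $O(\varepsilon)$ in $C^{N-4}_b$.*

*Proof.* By (2.1),

$$\nabla_3H=(u_0-c_1)u_0'\,e_3+O\big(\varepsilon(1+|z|)\big),$$

and the remainder satisfies the same bound after one differentiation. So $H_{zz}$ is positive in a fixed neighborhood of $z_c$, while $H_z\neq0$ outside it. This defines $z_0=z_c+O(\varepsilon)$. Put

$$\zeta=\operatorname{sgn}(z-z_0)\sqrt{2(H-m)},\qquad\text{so that}\qquad \nabla_3\zeta=\nabla_3(H-m)/\zeta.$$

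Near $\Sigma$, with $z_t=z_0+t(z-z_0)$, Taylor's formula gives

$$H-m=(z-z_0)^2\int_0^1(1-t)H_{zz}(X,z_t)\,dt,\qquad \nabla_3(H-m)=(z-z_0)\int_0^1\nabla_3H_z(X,z_t)\,dt.$$

Away from $\Sigma$, integration in $z$ gives $\zeta=(u_0-c_1)(1+O(\varepsilon))$. These formulas yield (4.1), and differentiating them yields the last assertion. ∎

*Proof of Theorem 1.2.* We claim that $m$ is constant. In this paragraph and the next two we use the original coordinates $(X,z)$.

Since $\omega=u_0'e_2+O(\varepsilon)$, we can write $\mathbf u=\lambda\omega+Y$ with $\lambda=u_2/\omega_2$ and $Y=(Y_1,0,Y_3)$. The equation $Y\times\omega=\nabla_3H$ gives $Y=(0,0,-\partial_1m/\omega_2)$ on $\Sigma$. The second component of the vorticity equation is $\omega_2\,\omega\cdot\nabla_3\lambda=Y\cdot\nabla_3\omega_2$. Therefore

$$\omega\cdot\nabla_3\lambda=-\frac{\partial_z\omega_2}{\omega_2^2}\,\partial_1m\quad\text{on }\Sigma. \tag{4.2}$$

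Let $\omega_h=(\omega_1,\omega_2)|_\Sigma$. The identity $\omega\cdot\nabla_3H=0$ gives $\omega_h\cdot\nabla m=0$. Differentiating the same identity in $z$ gives, on $\Sigma$,

$$H_{zz}\,(\omega_3-\omega_h\cdot\nabla z_0)=-\Big(\partial_z\omega_1-\frac{\omega_1}{\omega_2}\partial_z\omega_2\Big)\partial_1m=O(\varepsilon)\,\partial_1m.$$

Since $\lambda_z$ is bounded on $\Sigma$, equation (4.2) becomes

$$\omega_h\cdot\nabla(\lambda|_\Sigma)=-\Big(\frac{u_0''(z_c)}{u_0'(z_c)^2}+O(\varepsilon)\Big)\partial_1m. \tag{4.3}$$

If $m$ is not constant, then by Sard's theorem it has a regular closed level curve. This curve is a periodic orbit of $\omega_h$, and $\partial_1m\neq0$ on it because $\omega_2\neq0$. By (4.3), $\lambda|_\Sigma$ is strictly monotone along a periodic orbit, which is impossible. This proves the claim.

Thus $H$ depends only on $\zeta$. By (4.1), Corollary 3.2 applies on both sides of $\zeta=0$. Since $\Phi$ is continuous at $\zeta=0$, we get $\int_{\mathbb R}\langle Q(\mathbf v)\rangle\,d\zeta=0$. Hence $\mathbf v=0$ and $s=0$. ∎

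## 5. The Couette flow

*Proof of Theorem 1.1.* After a translation in $z$, we may assume that $c_1=0$. We use the coordinates of Lemma 4.1 and normalize the pressure so that $\langle m\rangle=0$. Then $\nabla h$, $a-1$, $\Gamma'-e_1$, $\mathbf v$ and $m$ are $O(\varepsilon)$ in $C_b^{N-5}$, and $|\Gamma(0)|\le K+1$. Constants may depend on $K$ and on the torus.

**Step 1. The size of the non-parallel part.** For $\tau^2>2\max|m|$, the graph

$$\zeta=\zeta_\tau(X):=\tau\sqrt{1-2m(X)/\tau^2}$$

lies in the level set $\{H=\tau^2/2\}$. We mark with a hat the quantities of Section 2 formed with this foliation, labeled by $\tau$. Unmarked quantities are evaluated at $\zeta=\tau$ when the two are compared. Corollary 3.2 gives

$$\hat\Phi(-1)-\hat\Phi(1)=\int_{|\tau|>1}\langle\hat Q(\hat{\mathbf v})\rangle\,d\tau\ge c\int_{|\tau|>1}\langle|\hat{\mathbf v}|^2\rangle\,d\tau. \tag{5.1}$$

For $|\tau|\ge1$ we have $|\hat{\mathbf u}-\mathbf u|\le C|m|/|\tau|$ and $|\nabla\hat h-\nabla h|\le C\|m\|_{C^1}/|\tau|$. Hence

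$$\|\hat{\mathbf v}-\mathbf v\|_{L^2(\mathbb T^2)}\le\frac C{|\tau|}\big(\|m\|_{L^2}+\|w\|_{L^\infty}\|m\|_{C^1}\big). \tag{5.2}$$

Define

$$E=\|\mathbf v\|_{L^2(\mathbb T^2\times\mathbb R)},\qquad \delta=\|m\|_{\dot H^{1/2}(\mathbb T^2)},\qquad \kappa=E+\delta.$$

The left side of (5.1) is $O(\varepsilon^2)$ by Proposition 3.1. Thus $\kappa\le C\varepsilon$. Suppose that $\kappa>0$, and put $\sigma=\kappa^{9/10}$.

For functions of $(X,\zeta)$, the symbol $\mathcal O(t)$ will mean that the function and its derivatives up to a fixed order are bounded by $Ct(1+|\zeta|)^C$. The argument below loses only a fixed number of derivatives. If $N$ is large enough, the Gagliardo–Nirenberg inequality on unit cubes bounds all the required derivatives of $\mathbf v$ and $m$ uniformly by $C\sigma$. We shall also use that a function which is $\mathcal O(t)$ and vanishes at $\zeta=0$ remains $\mathcal O(t)$ after division by $\zeta$.

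Let $k_0$ be the length of the shortest nonzero frequency of the torus, and write

$$\|F\|_*=\|e^{-k_0|\zeta|/2}F\|_{L^2(\mathbb T^2\times\mathbb R)}.$$

**Step 2. The structure of the critical layer.** Equations (2.3) and (2.5) now read

$$u\cdot Z=\zeta,\qquad \zeta s=-a\,u\cdot\nabla m,\qquad \zeta\varpi=-Z^\perp\cdot\nabla m. \tag{5.3}$$

In particular $s=\mathcal O(\sigma)$. Put $D=\Gamma\cdot\nabla$, $D'=\Gamma'\cdot\nabla$ and $q=w-v\cdot\nabla h$. The definition of $s$ and (2.2) give the exact relations

$$Dh=q-s,\qquad Da=-\operatorname{div}(av)-s_\zeta,\qquad D'h=q_\zeta+\operatorname{div}(av). \tag{5.4}$$

So $Dh$, $Da$ and $D'h$ are $\mathcal O(\sigma)$, although $\nabla h$ itself need not be.

We have

$$Z=\Gamma'+(W-\Gamma)_\zeta-\nabla(aw)=\Gamma'+\mathcal O(\sigma),\qquad \langle Z\rangle=\Gamma'.$$

Also $\Gamma'\cdot\langle v\rangle=-\langle wD'h\rangle=\mathcal O(\sigma^2)$. Averaging $u\cdot Z=\zeta$ therefore gives

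$$\Gamma\cdot\Gamma'=\zeta+\mathcal O(\sigma^2). \tag{5.5}$$

Rotate the horizontal axes by an angle $O(\varepsilon)$ so that $\Gamma=(U,V)$ satisfies $V'(0)=0$. By (5.5), $U(0)=O(\sigma^2)$. Write

$$U=U(0)+\zeta\mu(\zeta),\qquad V'=\zeta\nu(\zeta),$$

where $\mu-1$ and $\nu$ are $O(\varepsilon)$ together with their derivatives.

The last equation in (5.3), taken at $\zeta=0$, shows that $\partial_2m=\mathcal O(\sigma^2)$. Dividing by $\zeta$ in (5.3), we then obtain

$$s=-a\mu\,\partial_1m+\mathcal O(\sigma^2),\qquad \varpi=\nu\,\partial_1m+\mathcal O(\sigma^2). \tag{5.6}$$

Let $\nabla\varphi$, with $\langle\varphi\rangle=0$, be the orthogonal projection of $W-\Gamma-\nu m\,e_2$ onto gradients. By (5.6),

$$v+w\nabla h=\nabla\varphi+\nu m\,e_2+\mathcal O(\sigma^2). \tag{5.7}$$

Moreover $\varphi=\mathcal O(\sigma)$. The norms $\|\varphi\|_*$ and $\|\nabla\varphi\|_*$ are at most $C\kappa$, and this remains true with an additional polynomial weight in $\zeta$. Inserting (5.5) and (5.7) into $u\cdot Z=\zeta$ gives

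$$\Gamma'\cdot v+D(\varphi_\zeta-aw)+V\nu'm=\mathcal O(\sigma^2). \tag{5.8}$$

Let $\Pi$ be the Fourier projection onto the frequencies $k\neq0$ with $|k_2|\le\sigma^{1/2}$. For small $\varepsilon$ these satisfy $|k_1|\ge|k|/2$. We have

$$(1-\Pi)m=\mathcal O(\sigma^{3/2}),\qquad \Pi\,\partial_2\,\mathcal O(\sigma)=\mathcal O(\sigma^{3/2}).$$

Write $F\approx G$ if $\Pi(F-G)=\mathcal O(\sigma^{3/2})$. This relation is preserved by differentiation, by cancelling a factor $\partial_1$, and by multiplication with functions of $\zeta$. On functions that are $\mathcal O(\sigma)$, we may replace $D$ by $\zeta\mu\,\partial_1$ and $D'$ by $U'\partial_1$.

Let $g$ be either $\bar a+a$ or $a-1$. Multiply (5.8) by $g$, use $Dg=\mathcal O(\sigma)$, and then apply $\Pi$. This gives

$$g\,\Gamma'\cdot v\approx\zeta\mu\,(\partial_\zeta F_1+\partial_1F_2)-gV\nu'm, \tag{5.9}$$

where

$$F_1=-\partial_1(g\varphi),\qquad F_2=g_\zeta\varphi+gaw,\qquad \|F_1\|_*+\|F_2\|_*\le C\|g\|_{C^1_b}\,\kappa.$$

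Formula (5.9) will let us divide by $\zeta$ at the cost of one derivative.

**Step 3. We prove that**

$$E^2\le C\delta\kappa+C\sigma^{5/2}. \tag{5.10}$$

For smooth $F$, let $\mathrm{f.p.}\int_{-1}^1\tau^{-n}F\,d\tau$ denote the constant term in the expansion of the integral over $r<|\tau|<1$ as $r\to0$. It is bounded by $C\|F\|_{C^n}$, and

$$\mathrm{f.p.}\int_{-1}^1(\tau^{-n}F)'\,d\tau=\big[\tau^{-n}F\big]_{-1}^1.$$

Let $d=\sigma^{1/12}$ and $d\le|\tau|\le1$. Then $|m|\le\tau^2/4$, and

$$\zeta_\tau=\tau-\frac m\tau-\frac{m^2}{2\tau^3}+O(\sigma^3|\tau|^{-5}).$$

Expand $p(X,\zeta_\tau)$ and $h(X,\zeta_\tau)$ to second order in $m$ in the definition of $\hat\Phi$. This produces a function $\Psi$, bounded in $C^{35}[-1,1]$, such that

$$\hat\Phi=\tau^{-3}\Psi+O(\sigma^3|\tau|^{-5}),\qquad \hat\Phi'=(\tau^{-3}\Psi)'+O(\sigma^3\tau^{-6}). \tag{5.11}$$

The same $\Psi$ serves for both signs of $\tau$, because $p$ and $h$ are smooth across $\zeta=0$.

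Next, since $\mathbf u_\zeta=(\Gamma',0)+\mathcal O(\sigma)$ and $\langle m\rangle=0$,

$$\hat{\mathbf v}=\mathbf v-\frac m\tau(\Gamma',0)+O(\sigma^2|\tau|^{-3}),\qquad |\hat a-a|+|\nabla\hat h-\nabla h|\le C\sigma\tau^{-2}.$$

Proposition 3.1 and (5.11) now show that

$$\mathcal R(\tau)=\tau^4\Big[(\tau^{-3}\Psi)'-\Big\langle Q\Big(\mathbf v-\frac m\tau(\Gamma',0)\Big)\Big\rangle\Big]$$

is $O(\sigma^3d^{-2})$ for $d\le|\tau|\le1$.

The function $\mathcal R$ is smooth on $[-1,1]$ and bounded in $C^{34}$. Every interval of length $4d$ contains an interval of length $d$ disjoint from $(-d,d)$. Comparing $\mathcal R$ on such intervals with its Taylor polynomial of degree 33, we get

$$\|\mathcal R\|_{C^4[-1,1]}\le Cd^{-4}\big(\sigma^3d^{-2}+d^{34}\big)\le C\sigma^{5/2}.$$

Take the finite part of the integral of $\tau^{-4}\mathcal R$. By (5.11) at $\tau=\pm1$ and (5.1),

$$\int_{|\tau|>1}\langle\hat Q(\hat{\mathbf v})\rangle\,d\tau+\mathrm{f.p.}\int_{-1}^1\Big\langle Q\Big(\mathbf v-\frac m\zeta(\Gamma',0)\Big)\Big\rangle\,d\zeta=O(\sigma^{5/2}). \tag{5.12}$$

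We expand the quadratic form. The term quadratic in $m$ contributes $O(\|m\|_{L^2}^2)$. The mixed term containing $wD'h$ contributes $O(\sigma^3)$. Together with (5.2), this gives

$$E^2\le C\big(|J|+\delta^2+\sigma^{5/2}\big),\qquad J=\mathrm{p.v.}\int_{-1}^1\frac1\zeta\big\langle m\,(\bar a+a)\,\Gamma'\cdot v\big\rangle\,d\zeta.$$

To estimate $J$, choose a smooth even function $\theta$, supported in $(-k_0,k_0)$ and equal to 1 near 0. Put $M=\theta(\zeta|\nabla|)\Pi m$. By Plancherel's theorem,

$$\|\zeta^{-1}(\Pi m-M)\|_{L^2(\mathbb T^2\times\mathbb R)}+\|M\|_{H^1(\mathbb T^2\times\mathbb R)}\le C\delta.$$

Split $m=(1-\Pi)m+(\Pi m-M)+M$ in $J$.

* The first part contributes $O(\sigma^{5/2})$.
* The second contributes $O(\delta E)$, by the Cauchy–Schwarz inequality.
* For the third we use (5.9) with $g=\bar a+a$. The factor $\zeta$ cancels, and integration by parts bounds the terms containing $F_1$ and $F_2$ by $C\delta\kappa$. Since $M$ is even in $\zeta$, only the odd parts of the remaining terms enter the principal value. They contribute $O(\delta^2+\delta\sigma^{3/2})$.

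This proves (5.10).

**Step 4. We prove that**

$$\delta^2\le C\varepsilon\kappa^2+C\sigma^{5/2}. \tag{5.13}$$

From now on we write $U$ for $\zeta\mu$, which changes nothing modulo $\approx$. Apply $D$ to the last equation in (5.4), use the first one, and cancel a factor $\partial_1$. This gives

$$U'(q-s)\approx U\big(q_\zeta+\partial_1(av_1)\big). \tag{5.14}$$

By (5.7) and $D'h=\mathcal O(\sigma)$, we have $\Gamma'\cdot v=D'\varphi+V'\nu m+\mathcal O(\sigma^2)$. So (5.8) becomes

$$(U\partial_1\varphi)_\zeta\approx U\partial_1(aw)-(V\nu)'m. \tag{5.15}$$

Let $R=(a-1)v_1-w\,\partial_1h$. By (5.7), $av_1=\partial_1\varphi+R+\mathcal O(\sigma^2)$. Differentiating (5.14) in $\zeta$ and inserting (5.15), we obtain the Rayleigh equation

$$\begin{aligned}U\big(q_{\zeta\zeta}+\partial_1^2q\big)\approx{}&-U\big[\partial_1^2(aw-q)+\partial_1R_\zeta\big]+U''q\\&-(U's)_\zeta+(V\nu)'\partial_1m-\partial_1(U'R).\end{aligned} \tag{5.16}$$

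Call a function *admissible* if it is a finite sum of terms of the following two kinds:

* $\zeta\,\partial^\alpha F$, where $\partial^\alpha\in\{1,\ \partial_1,\ \partial_\zeta,\ \partial_1^2,\ \partial_1\partial_\zeta\}$ and $\|F\|_*\le C\varepsilon\kappa$;
* $b\,m$ or $b\,\partial_1m$, where $b=\mathcal O(\varepsilon)$.

This class is stable under multiplication by $\mu^{\pm1}$. We check that the right side of (5.16) is admissible modulo $\approx$.

1. Both $aw-q$ and $R$ are linear in $\mathbf v$, with coefficients $O(\varepsilon)$. So the bracket is admissible.

2. By (5.14),
$$U''q\approx\frac{U''}{U'}\,U\big(q_\zeta+\partial_1(av_1)\big)+U''s.$$
Since $U''=O(\varepsilon)$, this is admissible by (5.6).

3. The terms $(U's)_\zeta$ and $(V\nu)'\partial_1m$ are of the second kind, up to $\mathcal O(\sigma^2)$, by (5.6).

4. Since $U'\partial_1h=-V'\partial_2h+\mathcal O(\sigma)$,
$$U'R=(a-1)\,\Gamma'\cdot v+\zeta\nu\big(w\,\partial_2h-(a-1)v_2\big)+\mathcal O(\sigma^2).$$
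By (5.9) with $g=a-1$, the term $\partial_1(U'R)$ is admissible.

Now divide (5.16) by $U=\zeta\mu$ and integrate, in the principal value sense, against

$$G=e^{-|\zeta||\nabla|}\,|\nabla|^{-2}\partial_1\Pi m.$$

This function is even and Lipschitz in $\zeta$, and $\Pi G=G$. For each derivative $\partial^\alpha$ in the list above, Plancherel's theorem gives

$$\|e^{k_0|\zeta|/2}\partial^\alpha G\|_{L^2}\le C\delta.$$

Terms of the first kind therefore contribute $O(\varepsilon\kappa\delta)$. For terms of the second kind, only the odd part of $b/\mu$ enters. After an integration by parts in $x_1$, they contribute $O(\varepsilon\delta^2)$. The error hidden in $\approx$ contributes $O(\delta\sigma^{3/2})$, again because $G$ is even.

On the left side we may replace $\partial_1^2$ by the horizontal Laplacian, since $\partial_2^2q\approx0$. The function $G$ is harmonic in $(X,\zeta)$ for $\zeta\neq0$, and $G_\zeta$ jumps by $-2|\nabla|^{-1}\partial_1\Pi m$ at $\zeta=0$. The left side thus equals

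$$-2\big\langle|\nabla|^{-1}\partial_1\Pi m\;q|_{\zeta=0}\big\rangle+O(\sigma^{5/2}).$$

By (5.14) and (5.6), at $\zeta=0$ we have $q\approx-a\mu\,\partial_1m$. Multiplication by $a\mu-1$ has norm $O(\varepsilon)$ on $H^{1/2}(\mathbb T^2)$, and $|k_1|\ge|k|/2$ on the range of $\Pi$. Hence the left side is at least

$$c\|\Pi m\|_{\dot H^{1/2}}^2-C\varepsilon\delta^2-C\sigma^{5/2}.$$

Since $\|\Pi m\|^2_{\dot H^{1/2}}\ge\delta^2-C\sigma^3$, we obtain (5.13).

**Step 5. Conclusion.** We have $\sigma^{5/2}=\kappa^{9/4}\le C\varepsilon^{1/4}\kappa^2$. By (5.13), $\delta\le C\varepsilon^{1/8}\kappa$. Then (5.10) gives

$$\kappa^2\le C\varepsilon^{1/8}\kappa^2,$$

which is impossible for small $\varepsilon$. Hence $\kappa=0$, that is, $\mathbf v=0$ and $m=0$. By (5.3), $s=0$, and the flow is parallel. ∎

## 6. Comparison with the Poiseuille flow

In two dimensions the Poiseuille flow is rigid [5, 3]. The following elementary example shows that planar rigidity need not carry over to three dimensions.

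**Example 6.1.** Consider the slab $|z|\le1$ with spanwise period $2\pi/\ell$, where $0<\ell<\sqrt3\,\pi/2$. Put $\lambda=\sqrt{\ell^2+\pi^2/4}<\pi$ and

$$\psi=\cos\lambda z+\alpha\cos(\ell x_2)\cos\frac{\pi z}2,\qquad g(t)=1-\lambda^{-2}(\arccos t)^2.$$

The function $g$ extends analytically to $(-1,\infty)$. For small $\alpha$, set

$$\mathbf u=\big(g(\psi),\,-\alpha\,\partial_z\psi,\,\alpha\,\partial_2\psi\big).$$

Since $\Delta\psi=-\lambda^2\psi$, the last two components form a steady planar flow tangent to the walls, and this flow transports $g(\psi)$. Thus $\mathbf u$ is a steady solution. It is genuine for $\alpha\neq0$, and it converges to $(1-z^2,0,0)$ in $C^\infty$ as $\alpha\to0$.

The rolls in this example lie at the extremum of the profile, where the vorticity of the shear flow vanishes. The monotonicity assumption in Theorem 1.2 excludes such points.

## References

[1] V. I. Arnold, Sur la topologie des écoulements stationnaires des fluides parfaits, *C. R. Acad. Sci. Paris* 261 (1965).

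[2] J. Bedrossian, P. Germain, N. Masmoudi, On the stability threshold for the 3D Couette flow in Sobolev regularity, *Ann. of Math.* 185 (2017).

[3] A. Constantin, Z. Lin, H. Zhu, Classification of atmospheric traveling waves at cloud level, arXiv:2512.17627.

[4] P. Constantin, T. D. Drivas, D. Ginsberg, Flexibility and rigidity in steady fluid motion, *Comm. Math. Phys.* 385 (2021).

[5] M. Coti Zelati, T. M. Elgindi, K. Widmayer, Stationary structures near the Kolmogorov and Poiseuille flows in the 2d Euler equations, *Arch. Ration. Mech. Anal.* 247 (2023).

[6] T. D. Drivas, T. M. Elgindi, D. Ginsberg, On the existence of fibered three-dimensional perfect fluid equilibria without continuous Euclidean symmetry, arXiv:2510.02955.

[7] T. D. Drivas, M. Nualart, A geometric characterization of steady laminar flow, *Comm. Pure Appl. Math.*, e70055.

[8] H. Grad, Toroidal containment of a plasma, *Phys. Fluids* 10 (1967).

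[9] J. Gómez-Serrano, L. Liehr, M. A. Taylor, Counterexamples to Grad's conjecture, arXiv:2609.24739.

[10] D. Guo, X. Luo, G. Qin, Flexibility and rigidity for the Couette flow in the infinite channel, arXiv:2605.19971.

[11] P. Hall, S. Sherwin, Streamwise vortices in shear flows: harbingers of transition and the skeleton of coherent structures, *J. Fluid Mech.* 661 (2010).

[12] F. Hamel, N. Nadirashvili, Shear flows of an ideal fluid and elliptic equations in unbounded domains, *Comm. Pure Appl. Math.* 70 (2017).

[13] L. N. Howard, Note on a paper of John W. Miles, *J. Fluid Mech.* 10 (1961).

[14] H. Kalisch, Nonexistence of coherent structures in two-dimensional inviscid channel flow, *Math. Model. Nat. Phenom.* 7 (2012).

[15] M. Landreman, Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces, arXiv:2609.26742.

[16] Z. Lin, C. Zeng, Inviscid dynamical structures near Couette flow, *Arch. Ration. Mech. Anal.* 200 (2011).

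[17] M. Nagata, Three-dimensional finite-amplitude solutions in plane Couette flow: bifurcation from infinity, *J. Fluid Mech.* 217 (1990).

[18] D. Peralta-Salas, R. Slobodeanu, A symmetry theorem for localizable steady solutions of the 3D Euler equations, arXiv:2606.13462.

[19] M. N. Rosenbluth, A. Simon, Necessary and sufficient condition for the stability of plane parallel inviscid flow, *Phys. Fluids* 7 (1964).
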